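\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\11{\mathbf{1}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ca}{\operatorname{ca}}

\begin{document}

\title[SAW$^*$-algebras are $1$-Grothendieck spaces]{SAW$^*$-algebras and Rickart Jordan structures are $1$-Grothendieck spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every SAW$^*$-algebra is a Grothendieck space, and that it has the quantitative Grothendieck property with the optimal constant $1$. This constant appears to be new even for $B(H)$. The same conclusion is obtained for SAJBW$^*$-algebras and SAJBW$^*$-triples, and so for all weakly Rickart JB$^*$-triples and all JBW$^*$-triples. We characterize $1$-Grothendieck JB$^*$-algebras by a separation property of states and by a Lusin theorem along subsequences. An example shows that a maximal abelian C$^*$-subalgebra of a SAW$^*$-algebra may fail to be a Grothendieck space.
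\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and preliminaries}

In 1953 A. Grothendieck \cite{Gro} showed that, for a Stonean compact space $K$, every weak$^*$ convergent sequence in $C(K)^*$ converges weakly. Banach spaces with this property are now called \emph{Grothendieck spaces} (see the survey \cite{GK}). T. And\^o \cite{Ando} extended the theorem to $\sigma$-Stonean spaces. G.L. Seever \cite{Seever} then found that no completeness is needed: it is enough that disjoint open $F_\sigma$ subsets of $K$ have disjoint closures.\smallskip

The non-commutative theory rests on a theorem of H. Pfitzner \cite{Pf}, according to which weak compactness in the dual of a C$^*$-algebra can be tested on sequences of orthogonal elements. It implies that von Neumann algebras are Grothendieck spaces. It also implies that a C$^*$-algebra is a Grothendieck space whenever all its maximal abelian C$^*$-subalgebras are. This covers monotone $\sigma$-complete and Rickart C$^*$-algebras (see K. Sait\^o and J.D.M. Wright \cite{SW}, and \cite[\S 4.2]{GK}), and gives the non-commutative form of And\^o's theorem. C.-H. Chu and P. Mellon \cite{CM} proved that JBW$^*$-triples are Grothendieck spaces.\smallskip

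The C$^*$-algebras corresponding to Seever's condition were introduced by G.K. Pedersen \cite{Ped}. A C$^*$-algebra $A$ is a \emph{SAW$^*$-algebra} if, whenever $x,y\in A^+$ and $xy=0$, some $e\in A^+$ satisfies $ex=x$ and $ey=0$. This class contains the weakly Rickart C$^*$-algebras and the coronas of all $\sigma$-unital C$^*$-algebras. Its members need not have any projections besides $0$ and $\11$, as the corona of $C_0[0,\infty)$ shows. S. Ghasemi \cite{Gha} proved that a SAW$^*$-algebra is never a tensor product of two infinite-dimensional C$^*$-algebras, and T. Kania \cite{Kania} reached the same conclusion for C$^*$-algebras which are Grothendieck spaces. The comparison of these two theorems in \cite{Kania} leads to the following problem, which to our knowledge has remained open: \emph{is every SAW$^*$-algebra a Grothendieck space?} A positive answer would follow if maximal abelian C$^*$-subalgebras inherited the SAW$^*$ property. We shall see that they do not.\smallskip

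There is also a quantitative problem. For a bounded scalar sequence put $\ca(\lambda_n)=\inf_m\sup_{k,l\geq m}|\lambda_k-\lambda_l|$, and let $\ball_X$ be the closed unit ball of a Banach space $X$. Following H. Bendov\'a \cite{Ben}, $X$ is \emph{$c$-Grothendieck} if
\begin{equation}\label{eq cG}
\sup_{x\in \ball_{X^{**}}}\ca(\varphi_n(x))\leq c\sup_{a\in \ball_X}\ca(\varphi_n(a))
\end{equation}
for every bounded sequence $(\varphi_n)$ in $X^*$. Necessarily $c\geq 1$ when $X\neq\{0\}$. Bendov\'a proved that $\ell_\infty$ is $1$-Grothendieck, and that some Grothendieck spaces satisfy \eqref{eq cG} for no $c$. J. Lechner \cite{Lec} obtained $c=1$ for $C(K)$ when $K$ is totally disconnected and its algebra of clopen sets is subsequentially complete. H. Kruli\v{s}ov\'a \cite{Kru} showed that von Neumann algebras are $c$-Grothendieck for some $c$. We know of no proof that $c=1$ is admissible for $B(H)$.\smallskip

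We settle both problems by means of the point of view of J.J. Garc\'es, L. Li, A.M. Peralta and H.M. Tahlawi \cite{GLPT}. These authors read conditions of Rickart type as statements about the separation of orthogonal inner ideals. In that form the conditions make sense with neither projections nor a positive cone, and an order is recovered locally, inside Peirce-2 subspaces. This led them to SAJBW$^*$-algebras, SAJBW$^*$-triples and (weakly) Rickart JB$^*$-triples. We shall see that separation of orthogonal inner ideals can replace the infinite sums on which the classical proofs depend. Our results are as follows.
\begin{enumerate}[$(a)$]
\item Every SAW$^*$-algebra, and more generally every SAJBW$^*$-algebra, is $1$-Grothendieck (Theorem \ref{t algebras}). In particular this holds for von Neumann algebras and for coronas of $\sigma$-unital C$^*$-algebras.
\item Every SAJBW$^*$-triple is $1$-Grothendieck (Theorem \ref{t triples}). In particular this holds for weakly Rickart JB$^*$-triples and for JBW$^*$-triples.
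\item There is a unital SAW$^*$-algebra with a maximal abelian C$^*$-subalgebra which is not a Grothendieck space (Proposition \ref{p masa}).
\end{enumerate}

Section \ref{sec: orderless} deals with arbitrary JB$^*$-triples. There the singular part of a sequence of functionals is localized on mutually orthogonal elements, with an arbitrarily small loss in norm. In section \ref{sec: algebras} we treat hermitian functionals on a SAJBW$^*$-algebra, and then pass to all functionals without increasing the constant. The tool for this passage is a characterization of $1$-Grothendieck JB$^*$-algebras (Theorem \ref{t characterization}). Section \ref{sec: triples} reduces the case of triples to that of their Peirce-2 subspaces. Section \ref{sec: abelian} contains the example in $(c)$ and a Vitali--Hahn--Saks theorem for tripotents.

\subsection{Background and basic definitions}

Our references for JB$^*$-algebras and JB$^*$-triples are \cite{HOS,CR,FR} and \cite[\S 1.1]{GLPT}. A C$^*$-algebra is regarded as a JB$^*$-algebra with $a\circ b=\frac12(ab+ba)$, and as a JB$^*$-triple with $\{a,b,c\}=\frac12(ab^*c+cb^*a)$.\smallskip

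Let $E$ be a JB$^*$-triple and let $W=E^{**}$. We identify $E^*$ with the predual of $W$. As usual, $L(a,b)=\{a,b,\cdot\}$ and $Q(a)=\{a,\cdot,a\}$. For a tripotent $e$ and $j=0,1,2$, the contractive projection onto the Peirce subspace $E_j(e)$ is $P_j(e)$. Both $E_2(e)$ and $E_0(e)$ are inner ideals, and $E_2(e)$ is a JB$^*$-algebra with unit $e$. The closed subtriple $E_a$ generated by $a\in E$ is isomorphic to $C_0(\Omega)$ for some $\Omega\subseteq(0,\|a\|]$, with $a$ corresponding to the identity function. This defines $f(a)\in E_a$ for continuous $f$ on $[0,\infty)$ with $f(0)=0$. The \emph{range tripotent} $r(a)\in W$ corresponds to the constant function $1$.\smallskip

Elements $a,b$ are \emph{orthogonal}, $a\perp b$, if $L(a,b)=0$. This relation is symmetric, and it implies $\|a+b\|=\max\{\|a\|,\|b\|\}$ and $r(a+b)=r(a)+r(b)$. The annihilator of $a$ in $W$ is $W_0(r(a))$, so its annihilator $\{a\}^\perp$ in $E$ is a closed inner ideal. If $a\perp b$, then $\{a+b,a,a+b\}=\{a,a,a\}$. Consequently,
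\begin{equation}\label{eq summands}
\hbox{if } a\perp b, \hbox{ every closed inner ideal containing } a+b \hbox{ contains } a.
\end{equation}

Each $\varphi\in E^*$ has a support tripotent $s(\varphi)\in W$, with $\varphi(s(\varphi))=\|\varphi\|$. The formula $\|x\|_\varphi^2=\varphi\{x,x,s(\varphi)\}$ defines a prehilbertian seminorm on $W$, and $s(\varphi)$ may be replaced in it by any $z\in\ball_W$ with $\varphi(z)=\|\varphi\|$ \cite{BF87}. These seminorms generate the \emph{strong$^*$ topology}, which is compatible with the duality $(W,E^*)$. Hence $\ball_E$ is strong$^*$ dense in $\ball_W$ \cite{BF90}. The triple product is jointly strong$^*$ continuous on bounded sets \cite{PR}. If $a\perp b$, then $\|a+b\|_\varphi^2=\|a\|_\varphi^2+\|b\|_\varphi^2$. It follows that every bounded sequence of mutually orthogonal elements is strong$^*$ null. By approximation with step functions, it also follows that $\|f(a)\|_\varphi\leq\|g(a)\|_\varphi$ whenever $0\leq f\leq g$.\smallskip

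The \emph{Bergman operator} of $c\in W$ is $B(c)=\mathrm{Id}-2L(c,c)+Q(c)^2$. For a tripotent $e$ we have $B(e)=P_0(e)$. We shall use the estimates
\begin{equation}\label{eq Bergman}
\|B(c)\|\leq 1,\qquad \|\varphi-\varphi\circ B(c)\|\leq \kappa\,\|c\|_\varphi\qquad (c\in\ball_W,\ \varphi\in\ball_{E^*}),
\end{equation}
where $\kappa$ is an absolute constant whose value plays no role (see \cite[\S\S 2 and 3]{BFMP}). Moreover,
\begin{equation}\label{eq range}
B(e+c)(W)\subseteq W_0(e)\quad\hbox{for each tripotent } e\in W \hbox{ and each } c\in W_0(e).
\end{equation}
Indeed, by the Peirce rules $B(e+c)$ vanishes on $W_2(e)$ and preserves $W_0(e)$. It sends $y\in W_1(e)$ to $4\{e,\{e,y,c\},c\}-2\{c,c,y\}$, and this is zero by the Jordan identity applied to $L(y,e)\{e,c,c\}=0$.\smallskip

Two deeper results will be needed. The first is the little Grothendieck inequality, in the form proved by J. Hamhalter, O.F.K. Kalenda, A.M. Peralta and H. Pfitzner. The second is the subsequence splitting lemma of Peralta and Pfitzner.

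\begin{theorem}\label{t little}\cite{HKPP}
Let $T$ be a bounded linear operator from a JB$^*$-triple $E$ into a Hilbert space. Then there exists $\psi\in E^*$ such that $\|T(a)\|\leq\|a\|_\psi$ for all $a\in E$.
\end{theorem}

\begin{theorem}\label{t splitting}\cite{PP}
Every bounded sequence in the predual of a JBW$^*$-triple has a subsequence of the form $(\chi_n+\xi_n)$, where the support tripotents of the $\chi_n$ are mutually orthogonal and $(\xi_n)$ is weakly convergent.
\end{theorem}

Now let $M$ be a JB$^*$-algebra, and let $\11$ be the unit of $M^{**}$. For self-adjoint $a$ the operator $U_a(x)=2(a\circ x)\circ a-a^2\circ x$ is positive, and $r(a)=r(a^+)-r(a^-)$, where $r(a^\pm)$ are the range projections of the positive and negative parts of $a$. If $x\geq 0$, then $x\circ y=0$ is equivalent to $x\perp y$ \cite[Lemma 4.1]{BFGP}. For a projection $p$ and $0\leq e\leq\11$ in $M^{**}$, the conditions $e\leq \11-p$, $U_p(e)=0$ and $e\perp p$ are equivalent. Applying this to $\11-e$, we see that $p\leq e$ if and only if $e-p\perp p$.\smallskip

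It is convenient to work with the following one-sided form of \eqref{eq cG} (compare the description by $(I)$-envelopes in \cite{Ben}).

\begin{lemma}\label{l one-sided}
A Banach space $X$ is $1$-Grothendieck if, and only if,
\begin{equation}\label{eq L}
\limsup_n\re\varphi_n(x)\leq\sup_{a\in\ball_X}\limsup_n\re\varphi_n(a)
\end{equation}
for every bounded sequence $(\varphi_n)$ in $X^*$ and every $x\in\ball_{X^{**}}$. In that case $X$ is a Grothendieck space, and every quotient of $X$ is $1$-Grothendieck.
\end{lemma}

\begin{proof}
The oscillation $\ca$ of $\varphi_1(x),-\varphi_1(x),\varphi_2(x),-\varphi_2(x),\ldots$ is $2\limsup_n|\varphi_n(x)|$. Multiplying $a$ by unimodular scalars, we see that \eqref{eq cG} with $c=1$ implies \eqref{eq L}.

Conversely, fix $x\in\ball_{X^{**}}$. After multiplying $x$ by a unimodular scalar, there are $n_k,m_k\to\infty$ with $\re(\varphi_{n_k}-\varphi_{m_k})(x)\to\ca(\varphi_n(x))$. Applying \eqref{eq L} to these differences gives \eqref{eq cG} with $c=1$.

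By \eqref{eq L}, weak$^*$ null sequences are weakly null. Finally, the bitranspose of a quotient map $X\to X/Y$ sends $\ball_{X^{**}}$ onto $\ball_{(X/Y)^{**}}$, so \eqref{eq L} passes to $X/Y$.
\end{proof}

\section{An orderless localization of sequences of functionals}\label{sec: orderless}

Throughout this section $E$ is an arbitrary JB$^*$-triple and $W=E^{**}$. Theorem \ref{t splitting} produces orthogonal tripotents in $W$, whereas our hypotheses will concern orthogonal elements of $E$. The first lemma passes from the former to the latter. The strategy goes back to Pfitzner \cite{Pf}, and the use of Bergman operators as substitutes for complementary projections is due to F.J. Fern\'andez-Polo and A.M. Peralta \cite{FP} (see also \cite{BFMP}). We give a complete proof because we need an arbitrarily small error, and also a self-adjoint version.

\begin{lemma}\label{l disjoint}
Let $(\chi_n)$ be a bounded sequence in $E^*$, let $(s_n)$ be a strong$^*$ null sequence in $\ball_W$, and let $\varepsilon>0$. Then there are indices $n_1<n_2<\cdots$ and mutually orthogonal elements $b_k\in\ball_E$ such that
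$$|\chi_{n_k}(b_k-s_{n_k})|<\varepsilon\quad\hbox{for all } k.$$
If $E$ is a JB$^*$-algebra and each $s_n$ is self-adjoint, the $b_k$ can be chosen self-adjoint.
\end{lemma}

\begin{proof}
We may assume that $\|\chi_n\|\leq1$. Put $\eta=\varepsilon/3$ and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. The map $c\mapsto\lim_{\mathcal U}\|c\|_{\chi_n}$ is a bounded prehilbertian seminorm on $E$. By Theorem \ref{t little} there is $\psi\in E^*$ with
\begin{equation}\label{eq control}
\lim_{\mathcal U}\|c\|_{\chi_n}\leq\|c\|_\psi\qquad(c\in E).
\end{equation}
Along with $n_k$ and $b_k$ we construct elements $d_k\in\ball_E$. Writing $T_0=\mathrm{Id}$ and $T_k=B(d_k)\cdots B(d_1)$, we require that
\begin{equation}\label{eq induction}
\kappa\|d_k\|_\psi<2^{-k}\eta,\quad\hbox{and}\quad T_k(E)\subseteq\{b_j\}^\perp\ \hbox{ for all } j\leq k.
\end{equation}

Suppose that the first $k-1$ steps have been carried out, and let $T=T_{k-1}$. This is a contraction on $W$, and it is strong$^*$ continuous on bounded sets. We have $\mathrm{Id}-T=\sum_{j<k}(\mathrm{Id}-B(d_j))T_{j-1}$. Therefore \eqref{eq Bergman}, \eqref{eq control} and \eqref{eq induction} give
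$$\lim_{\mathcal U}\|\chi_n-\chi_n\circ T\|\leq\kappa\sum_{j<k}\|d_j\|_\psi<\eta .$$
Since $(T(s_n))$ is strong$^*$ null, we can choose $n=n_k$, larger than the previous indices, such that
$$\|\chi_n-\chi_n\circ T\|<\eta\quad\hbox{and}\quad\kappa\|T(s_n)\|_\psi<2^{-k}\eta^2.$$
By the strong$^*$ density of $\ball_E$ in $\ball_W$, there is $c\in\ball_E$ with $|\chi_n(c-s_n)|<\eta$ and $\kappa\|T(c)\|_\psi<2^{-k}\eta^2$. Set $t=T(c)\in\ball_E$, and define $b_k=f(t)$ and $d_k=g(t)$, where
$$f(\lambda)=\max\{\lambda-\eta,0\},\qquad g(\lambda)=\min\{\lambda/\eta,1\}.$$
Then $\|b_k-t\|\leq\eta$, and hence
$$|\chi_n(b_k-s_n)|\leq|\chi_n(b_k-t)|+|\chi_n(T(c)-c)|+|\chi_n(c-s_n)|<\varepsilon.$$
We also have $\|d_k\|_\psi\leq\|t\|_\psi/\eta$, which gives the inequality in \eqref{eq induction}.

For $j<k$ the closed subtriple $\{b_j\}^\perp$ contains $t$, and so it contains $b_k$ and $d_k$. Thus $b_k\perp b_j$, and $B(d_k)$ leaves $\{b_j\}^\perp$ invariant. Since $g=1$ wherever $f\neq0$, the element $d_k-r(b_k)$ is orthogonal to $r(b_k)$. By \eqref{eq range}, $B(d_k)$ maps $E$ into $\{b_k\}^\perp$. This proves the inclusions in \eqref{eq induction} and completes the induction.\smallskip

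For the last assertion, the involution is a conjugate linear triple automorphism, so it is strong$^*$ continuous. We can therefore take $c$ self-adjoint. If $d_1,\ldots,d_{k-1}$ are self-adjoint, so is $t$. The elements $b_k$ and $d_k$ are limits of real odd polynomials in $t$, so they are self-adjoint too.
\end{proof}

The next proposition contains all the information about sequences of functionals that we shall use.

\begin{proposition}\label{p localization}
Let $(\varphi_n)$ be a bounded sequence in $E^*$, let $x\in\ball_W$ and let $\varepsilon>0$. Then there are $\gamma\geq0$, $\xi\in E^*$, a bounded sequence $(\chi_k)$ in $E^*$ and mutually orthogonal elements $b_k\in\ball_E$ with the following properties:
\begin{enumerate}[$(a)$]
\item $\limsup_n\re\varphi_n(x)\leq\re\xi(x)+\gamma$;
\item $\limsup_n\re\varphi_n(a)\geq\re\xi(a)+\limsup_k\re\chi_k(a)$ for all $a\in E$;
\item $|\chi_k(y)|\leq\varepsilon$ whenever $y\in\ball_W$ and $y\perp b_k$;
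\item $\re\chi_k(a)\geq\gamma-\varepsilon$ whenever $a\in\ball_W$ and $a-r(b_k)\perp b_k$.
\end{enumerate}
If $E$ is a JB$^*$-algebra and each $\varphi_n$ is hermitian, the $b_k$ can be chosen self-adjoint.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\re\varphi_n(x)$ converges to its upper limit. By Theorem \ref{t splitting} we may further assume that $\varphi_n=\chi_n+\xi_n$, that $\xi_n\to\xi$ weakly, that the tripotents $s_n=s(\chi_n)$ are mutually orthogonal, and that $\|\chi_n\|\to\gamma$. Then $(a)$ and $(b)$ hold, and they are not affected by passing to further subsequences.

Put $\eta=\varepsilon/4$. The sequence $(s_n)$ is strong$^*$ null and $\chi_n(s_n)=\|\chi_n\|$. By Lemma \ref{l disjoint}, after passing to a subsequence and relabelling, there are mutually orthogonal $b_k\in\ball_E$ with
\begin{equation}\label{eq norming}
\re\chi_k(b_k)>\|\chi_k\|-\eta\quad\hbox{and}\quad\|\chi_k\|>\gamma-\eta.
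\end{equation}

Suppose now that $E$ is a JB$^*$-algebra and the $\varphi_n$ are hermitian. The map $\varphi\mapsto(\varphi(s_m))_m$ is a contraction from $E^*$ into $\ell_1$. By Schur's theorem it sends $(\xi_n)$ to a norm convergent sequence, so $\xi_n(s_n)\to0$. For the same reason $\xi_n(s_n^*)\to0$. The self-adjoint contractions $h_n=\frac12(s_n+s_n^*)$ form a strong$^*$ null sequence, and
$$\chi_n(h_n)=\varphi_n(h_n)+o(1)=\re\varphi_n(s_n)+o(1)=\|\chi_n\|+o(1).$$
Applying Lemma \ref{l disjoint} to $(h_n)$, we obtain \eqref{eq norming} with self-adjoint $b_k$.\smallskip

It remains to deduce $(c)$ and $(d)$ from \eqref{eq norming}. If $y\in\ball_W$ and $y\perp b_k$, then $\|b_k+\lambda y\|\leq1$ for all unimodular $\lambda$. Hence $|\chi_k(y)|\leq\eta$, which gives $(c)$. Since $\|2b_k-r(b_k)\|\leq1$, we have
$$\re\chi_k(r(b_k))\geq2\re\chi_k(b_k)-\|\chi_k\|>\|\chi_k\|-2\eta.$$
For $a$ as in $(d)$, the element $a-r(b_k)$ is a contraction orthogonal to $b_k$. Thus $\re\chi_k(a)>\|\chi_k\|-3\eta>\gamma-\varepsilon$.
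\end{proof}

\section{SAW*-algebras and their Jordan counterparts}\label{sec: algebras}

We recall the Jordan version of Pedersen's condition.

\begin{definition}\label{def algebra}{\rm\cite[Definition 3.13]{GLPT}}
A JB$^*$-algebra $M$ is a SAJBW$^*$-algebra if, whenever $x,y\in M^+$ and $x\circ y=0$, some $e\in M^+$ satisfies $e\circ x=x$ and $e\circ y=0$.
\end{definition}

Every SAW$^*$-algebra is a SAJBW$^*$-algebra. So are weakly Rickart, Rickart and Baer JB$^*$-algebras \cite[Proposition 3.14]{GLPT}. The two equations in the definition say that $\11-e\perp r(x)$ and $e\perp r(y)$. These relations are preserved when $e$ is replaced by $\min\{e,1\}$, and after this replacement
\begin{equation}\label{eq separates}
r(x)\leq e\leq\11-r(y).
\end{equation}
When $e\in M$ satisfies \eqref{eq separates}, we shall say that it \emph{separates $x$ from $y$}.\smallskip

We begin with hermitian functionals. The device of splitting $\mathbb N$ into many infinite sets, one of which is negligible for a given functional, is borrowed from the classical commutative proofs (cf. \cite{Ando,Seever}).

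\begin{proposition}\label{p hermitian}
Let $M$ be a SAJBW$^*$-algebra. Then \eqref{eq L} holds for every bounded sequence $(\varphi_n)$ of hermitian functionals on $M$ and every $x\in\ball_{M^{**}}$.
\end{proposition}

\begin{proof}
We may assume that $x$ is self-adjoint. Fix $\varepsilon>0$, and take $\gamma$, $\xi$, $(\chi_k)$ and self-adjoint $(b_k)$ as in Proposition \ref{p localization}. Choose a self-adjoint $a_0\in\ball_M$ with $\re\xi(a_0)>\re\xi(x)-\varepsilon$.

Partition $\mathbb N$ into infinite sets $S_1,S_2,\ldots$, and put $c_i=\sum_{k\in S_i}2^{-k}b_k$. These are mutually orthogonal self-adjoint contractions, and $c_i^\pm=\sum_{k\in S_i}2^{-k}b_k^\pm$. Choose recursively an element $w_i\in M$ which separates $c_i^2$ from
$$\sum_{j<i}w_j+\sum_{j>i}2^{-j}c_j^2 .$$
This is possible because, for $j<i$, the element $w_j$ is orthogonal to $c_i^2$ by the choice made at step $j$. The $w_i$ are mutually orthogonal, so they form a strong$^*$ null sequence. Let $e_i\in M$ separate $c_i^+$ from $c_i^-$, and define
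$$a_i=U_{w_i}(2e_i-\11)+U_{\11-w_i}(a_0).$$
This is a self-adjoint element of $M$, and $\pm a_i\leq w_i^2+(\11-w_i)^2\leq\11$. The first summand lies between $-w_i^2$ and $w_i^2$, so it is weak$^*$ null as $i\to\infty$. The second converges to $a_0$ in the strong$^*$ topology. We can therefore fix $i$ with
\begin{equation}\label{eq regular part}
\re\xi(a_i)>\re\xi(x)-\varepsilon.
\end{equation}

Let $k\in S_i$, and write $p_\pm=r(b_k^\pm)$ and $q=p_++p_-$. The annihilator of $b_k$ in $M^{**}$ is the inner ideal $J=M_0^{**}(q)$. Since $q\leq w_i\leq\11$ and $p_+\leq e_i\leq\11-p_-$, the elements
$$w'=w_i-q,\qquad \11-w_i,\qquad v'=(2e_i-\11)-(p_+-p_-)$$
all belong to $J$. By the Peirce rules,
$$a_i=(p_+-p_-)+U_{w'}(v')+U_{\11-w_i}(a_0)\in r(b_k)+J.$$
Proposition \ref{p localization}$(d)$ shows that $\re\chi_k(a_i)\geq\gamma-\varepsilon$ for every $k$ in the infinite set $S_i$. Combining this with \eqref{eq regular part} and with Proposition \ref{p localization}$(a)$ and $(b)$, we get
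$$\limsup_n\varphi_n(a_i)\geq\re\xi(x)+\gamma-2\varepsilon\geq\limsup_n\varphi_n(x)-2\varepsilon.\qedhere$$
\end{proof}

Splitting functionals into their hermitian parts, we see that Proposition \ref{p hermitian} already gives the Grothendieck property. That argument does not preserve the constant in \eqref{eq cG}. The loss is avoided by the next result, which holds in every JB$^*$-algebra.

\begin{theorem}\label{t characterization}
The following statements are equivalent for a JB$^*$-algebra $M$:
\begin{enumerate}[$(a)$]
\item $M$ is $1$-Grothendieck.
\item The inequality \eqref{eq L} holds for all bounded sequences of hermitian functionals.
\item Let $p\in M^{**}$ be a projection, and let $(\mu_n)$ and $(\nu_n)$ be bounded sequences of positive functionals on $M$ with $\mu_n(\11-p)=\nu_n(p)=0$. Then for each $\varepsilon>0$ there is $e\in M$ with $0\leq e\leq\11$ such that
$$\mu_n(\11-e)+\nu_n(e)<\varepsilon\quad\hbox{for infinitely many } n.$$
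\item Let $x\in\ball_{M^{**}}$, and let $(\rho_n)$ be a bounded sequence of positive functionals on $M$. Then for each $\varepsilon>0$ there is $a\in\ball_M$ such that
$$\rho_n\big((x-a)\circ(x-a)^*\big)<\varepsilon\quad\hbox{for infinitely many } n.$$
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ is contained in Lemma \ref{l one-sided}.\smallskip

$(b)\Rightarrow(c)$ We may assume that $\|\mu_n\|+\|\nu_n\|$ converges. This number is the value of $\mu_n-\nu_n$ at $2p-\11$. By $(b)$ there is $a\in\ball_M$, which we may replace by its self-adjoint part, such that $(\mu_n-\nu_n)(a)>\|\mu_n\|+\|\nu_n\|-\varepsilon$ for infinitely many $n$. This says that $\mu_n(\11-a)+\nu_n(\11+a)<\varepsilon$. The element $e=a^+$ has the required property, because $\11-e\leq\11-a$ and $e\leq\11+a$.\smallskip

$(c)\Rightarrow(d)$ Let $\Lambda$ be the set of those $x\in\ball_{M^{**}}$ for which the conclusion of $(d)$ holds for every $(\rho_n)$ and every $\varepsilon$. Each map $z\mapsto\rho_n(z\circ z^*)^{1/2}$ is a seminorm dominated by $\|\rho_n\|^{1/2}\|z\|$. Thus $\Lambda$ is norm closed and, by passing to subsequences twice, convex.

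By the Russo--Dye--Palmer theorem for JB$^*$-algebras, $\ball_{M^{**}}$ is the closed convex hull of the elements $\exp(ih)$ with $h$ self-adjoint (see \cite{WY} and \cite[\S 3.4]{CR}). Self-adjoint elements of $M^{**}$ are norm limits of self-adjoint elements with finite spectrum. It therefore suffices to show that $\Lambda$ contains each element
$$x=\sum_{j=1}^N\lambda_jp_j,$$
where the $\lambda_j$ are distinct unimodular scalars and the $p_j$ are mutually orthogonal projections with sum $\11$. Write $\lambda_j=\exp(i\theta_j)$ with $\pi\leq\theta_j<3\pi$, and set $h=\sum_j\theta_jp_j$.

Fix $(\rho_n)$ and $\eta>0$, and put $\mu_{n,j}=\rho_n\circ U_{p_j}$. For $j=1,\ldots,N$ we apply $(c)$ to $p_j$, $(\mu_{n,j})_n$ and $(\sum_{l\neq j}\mu_{n,l})_n$, passing to a subsequence each time. We obtain positive contractions $e_1,\ldots,e_N\in M$ and an infinite set $S\subseteq\mathbb N$ such that
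$$\mu_{n,j}(\11-e_j)<\eta,\qquad\mu_{n,j}(e_l)<\eta\qquad(n\in S,\ l\neq j).$$
Let $k=\sum_j\theta_je_j\in M$. Since $k-\theta_j\11=\theta_j(e_j-\11)+\sum_{l\neq j}\theta_le_l$, the triangle inequality for the seminorm $y\mapsto\mu_{n,j}(y^2)^{1/2}$ on self-adjoint elements gives
\begin{equation}\label{eq k}
\mu_{n,j}\big((k-\theta_j\11)^2\big)\leq9\pi^2N^2\eta\qquad(n\in S).
\end{equation}

The function $F(t)=\min\{|t|,1\}\exp(it)$ is $2$-Lipschitz on $\mathbb R$ and satisfies $|F|\leq1$, $F(0)=0$ and $F(\theta_j)=\lambda_j$. The usual functional calculus for self-adjoint elements gives $a=F(k)\in\ball_M$. By the Shirshov--Cohn theorem, the JB$^*$-subalgebra of $M^{**}$ generated by $\11$, $h$ and $k$ is a JB$^*$-subalgebra of a C$^*$-algebra with the same unit (see \cite[Theorem 7.2.5]{HOS} and \cite{Wright}). It contains $a$ and every $p_j$. In that C$^*$-algebra put $z=a-x$ and $y_j=a-\lambda_j\11$. Then
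$$z=\sum_jy_jp_j,\qquad z^*=\sum_jy_j^*p_j,\qquad y_j^*y_j=y_jy_j^*\leq4(k-\theta_j\11)^2.$$
Hence both $z^*z$ and $zz^*$ are dominated by $4N\sum_jp_j(k-\theta_j\11)^2p_j$. It follows that
$$z\circ z^*\leq4N\sum_{j=1}^NU_{p_j}\big((k-\theta_j\11)^2\big)$$
in $M^{**}$. By \eqref{eq k}, $\rho_n(z\circ z^*)\leq36\pi^2N^4\eta$ for all $n\in S$. Since $\eta$ is arbitrary and $N$ depends only on $x$, we conclude that $x\in\Lambda$.\smallskip

$(d)\Rightarrow(a)$ Let $(\varphi_n)$ be a sequence in $\ball_{M^*}$ and let $x\in\ball_{M^{**}}$. In proving \eqref{eq L} we may assume that $\varphi_n(x)$ converges. Write $\varphi_n=\sum_{l=0}^3i^l\omega_{n,l}$, where the $\omega_{n,l}$ are positive and have norm at most one, and put $\rho_n=\sum_l\omega_{n,l}$. The Cauchy--Schwarz inequality gives $|\varphi_n(z)|^2\leq4\rho_n(z\circ z^*)$ for all $z\in M^{**}$. By $(d)$, for each $\varepsilon>0$ there is $a\in\ball_M$ with $|\varphi_n(x-a)|<\varepsilon$ for infinitely many $n$. This proves \eqref{eq L}.
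\end{proof}

The main result of this section is now a consequence of Proposition \ref{p hermitian} and Theorem \ref{t characterization}.

\begin{theorem}\label{t algebras}
Every SAJBW$^*$-algebra is $1$-Grothendieck. In particular, every SAW$^*$-algebra is $1$-Grothendieck, and hence is a Grothendieck space.
\end{theorem}

\begin{corollary}\label{c examples}
Von Neumann algebras, AW$^*$-algebras, weakly Rickart C$^*$-algebras, weakly Rickart JB$^*$-algebras and coronas of $\sigma$-unital C$^*$-algebras are $1$-Grothendieck. So are all their Banach space quotients.
\end{corollary}

\begin{remark}\label{r Lusin}{\rm
By Theorem \ref{t algebras}, Ghasemi's theorem on tensor products \cite{Gha} is a special case of Kania's \cite{Kania}. We also see that every SAW$^*$-algebra satisfies the Lusin theorem in Theorem \ref{t characterization}$(d)$. There, ``infinitely many $n$'' cannot be replaced by ``all large $n$'', even in $\ell_\infty$. To see this, let $\mathcal U$ be a free ultrafilter, let $\rho_n=\delta_n+\delta_{\mathcal U}$, and let $x$ be the supremum in $\ell_\infty^{**}$ of the minimal projections of $\ell_\infty$. Then for every $a\in\ell_\infty$,
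$$\lim_{\mathcal U}\rho_n(|x-a|^2)=|1-\delta_{\mathcal U}(a)|^2+|\delta_{\mathcal U}(a)|^2\geq\tfrac12.$$}
\end{remark}

\section{The Grothendieck property of SAJBW*-triples}\label{sec: triples}

The arguments of section \ref{sec: algebras} use positive elements at every step, so they do not apply directly to a JB$^*$-triple. Following \cite{GLPT}, we shall apply them inside suitable Peirce-2 subspaces.

\begin{definition}\label{def triple}{\rm\cite[Definition 4.1]{GLPT}}
A JB$^*$-triple $E$ is a SAJBW$^*$-triple if, whenever $x,y\in E$ are orthogonal, some tripotent $v\in E$ satisfies $x\in E_2(v)$ and $y\in E_0(v)$.
\end{definition}

This class contains the Rickart, weakly Rickart and weakly order Rickart JB$^*$-triples of \cite{GLPT}; one applies their definitions to the inner ideal generated by $y$. It also contains every JBW$^*$-triple, where $v$ can be taken to be the range tripotent of $x$ computed in that triple.\smallskip

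The tripotent $v$ need not belong to a prescribed Peirce-2 subspace, and $x$ need not be positive in $E_2(v)$. Nevertheless, we have the following companion of \cite[Proposition 4.4]{GLPT}.

\begin{lemma}\label{l Peirce}
Let $e$ be a tripotent in a SAJBW$^*$-triple $E$. Then $E_2(e)$ is a SAJBW$^*$-algebra.
\end{lemma}

\begin{proof}
Write $M=E_2(e)$ and $W=E^{**}$, and identify $M^{**}$ with $W_2(e)$. Let $x,y\in M^+$ have Jordan product zero. Then $x\perp y$, so there is a tripotent $v\in E$ with $x\in E_2(v)$ and $y\in E_0(v)$. It follows that $r(x)\in W_2(v)$ and $r(y)\in W_0(v)$. Define
$$d=P_2(e)\{v,v,e\}\in M.$$
We extend each state $\varphi$ of $M$ to $E$ by composing it with $P_2(e)$. The extension has norm one and takes the value $1$ at $e$. Hence $\varphi(d)=\varphi\{v,v,e\}=\|v\|_\varphi^2\in[0,1]$, and we conclude that $0\leq d\leq e$ in $M$.

If $\varphi(r(x))=1$, the seminorm can be computed with $r(x)$ in place of $e$. This gives $\varphi(d)=\varphi\{v,v,r(x)\}=\varphi(r(x))=1$. Likewise, if $\varphi(r(y))=1$, then $\varphi(d)=\varphi\{v,v,r(y)\}=0$. Therefore $U_{r(x)}(e-d)=0$ and $U_{r(y)}(d)=0$ in $M^{**}$. This means that $d$ separates $x$ from $y$.
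\end{proof}

We can now prove the order-free form of our main result.

\begin{theorem}\label{t triples}
Every SAJBW$^*$-triple is $1$-Grothendieck. In particular, weakly Rickart JB$^*$-triples and JBW$^*$-triples are $1$-Grothendieck.
\end{theorem}

\begin{proof}
Let $(\varphi_n)$ be a bounded sequence in the dual of a SAJBW$^*$-triple $E$, let $x\in\ball_{E^{**}}$ and let $\varepsilon>0$. Take $\gamma$, $\xi$, $(\chi_k)$ and $(b_k)$ as in Proposition \ref{p localization}. Choose $a_0\in\ball_E$ with $\re\xi(a_0)>\re\xi(x)-\varepsilon$. As before, partition $\mathbb N$ into infinite sets $S_i$ and put $c_i=\sum_{k\in S_i}2^{-k}b_k$.

We construct mutually orthogonal tripotents $e_i\in E$ such that $c_i\in E_2(e_i)$ and $c_j\perp e_i$ for $j>i$. Suppose that $e_1,\ldots,e_{i-1}$ have been found. The summands of
$$y_i=\sum_{j<i}e_j+\sum_{j>i}2^{-j}c_j$$
are orthogonal to each other and to $c_i$. Choose a tripotent $e_i$ with $c_i\in E_2(e_i)$ and $y_i\in E_0(e_i)$. By \eqref{eq summands}, each summand of $y_i$ lies in $E_0(e_i)$, as required. By \eqref{eq summands} again, $b_k\in E_2(e_i)$ for all $k\in S_i$.

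The sequence $(e_i)$ is strong$^*$ null and $P_0(e_i)=B(e_i)$. By \eqref{eq Bergman} we can fix $i$ with
\begin{equation}\label{eq small}
\|\xi-\xi\circ P_0(e_i)\|<\varepsilon.
\end{equation}
The JB$^*$-algebra $M=E_2(e_i)$ is $1$-Grothendieck, by Lemma \ref{l Peirce} and Theorem \ref{t algebras}. The tripotent $r(c_i)$ lies in $\ball_{M^{**}}$, and $r(c_i)-r(b_k)\perp b_k$ for $k\in S_i$. Proposition \ref{p localization}$(d)$ gives $\re\chi_k(r(c_i))\geq\gamma-\varepsilon$ for these $k$. Applying \eqref{eq L} in $M$ to the restrictions of the functionals $\chi_k$ with $k\in S_i$, we find $u\in\ball_M$ with
$$\limsup_{k\in S_i}\re\chi_k(u)>\gamma-2\varepsilon.$$

Put $a=u+P_0(e_i)(a_0)$. The two summands are orthogonal contractions, so $a\in\ball_E$. The second one is orthogonal to $b_k$ for every $k\in S_i$. Proposition \ref{p localization}$(c)$ therefore gives $\limsup_k\re\chi_k(a)>\gamma-3\varepsilon$. Since $P_0(e_i)(a)=P_0(e_i)(a_0)$, it follows from \eqref{eq small} that $|\xi(a)-\xi(a_0)|<2\varepsilon$. By Proposition \ref{p localization}$(a)$ and $(b)$,
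$$\limsup_n\re\varphi_n(a)\geq\re\xi(x)+\gamma-6\varepsilon\geq\limsup_n\re\varphi_n(x)-6\varepsilon.$$
Thus \eqref{eq L} holds in $E$.
\end{proof}

\section{Abelian subalgebras and convergence on tripotents}\label{sec: abelian}

The known proof that Rickart C$^*$-algebras are Grothendieck spaces passes through their maximal abelian C$^*$-subalgebras. We first show that this route is closed for SAW$^*$-algebras, even for those whose irreducible representations have dimension at most two.

\begin{proposition}\label{p masa}
There is a unital SAW$^*$-algebra $A$ with a maximal abelian C$^*$-subalgebra $C$ which is neither a Grothendieck space nor a SAW$^*$-algebra.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of all ordered pairs of free ultrafilters on $\mathbb N$. For $\tau=(\mathcal U,\mathcal V)\in\Gamma$ define a unital $^*$-homomorphism
$$\theta_\tau:\ell_\infty\to M_2(\mathbb C),\qquad\theta_\tau(x)=\begin{pmatrix}\lim_{\mathcal U}x&0\\0&\lim_{\mathcal V}x\end{pmatrix}.$$
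Let $A$ be the set of all $(x,y)\in\ell_\infty\oplus\ell_\infty(\Gamma,M_2(\mathbb C))$ such that $y_\tau=\theta_\tau(x)$ for all but countably many $\tau$. This is a unital C$^*$-algebra.

Suppose that $(x,y)$ and $(x',y')$ are positive elements of $A$ with product zero. Let $\Gamma_0$ be a countable set outside which $y_\tau=\theta_\tau(x)$ and $y'_\tau=\theta_\tau(x')$. Let $p\in\ell_\infty$ be the characteristic function of the support of $x$. Put $q_\tau=\theta_\tau(p)$ for $\tau\notin\Gamma_0$, and let $q_\tau$ be the range projection of $y_\tau$ for $\tau\in\Gamma_0$. Then $(p,q)\in A$ is a unit for $(x,y)$ and annihilates $(x',y')$. Thus $A$ is a SAW$^*$-algebra.

Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $C$ be the set of all $(x,y)\in A$ such that every $y_\tau$ commutes with $\sigma$. The commutant of $\sigma$ in $M_2(\mathbb C)$ is abelian, so $C$ is an abelian C$^*$-subalgebra. For each $\tau$, it contains the element whose only non-zero coordinate is $\sigma$, placed at $\tau$. Any element of $A$ commuting with all these elements belongs to $C$. Hence $C$ is maximal abelian.

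If $x\in\ell_\infty$ does not converge, there are uncountably many $\tau$ for which $\theta_\tau(x)$ has two different diagonal entries, and so does not commute with $\sigma$. Thus $x$ converges whenever $(x,y)\in C$. Conversely, if $x$ converges, then $(x,(\theta_\tau(x))_\tau)\in C$. The first coordinate therefore maps $C$ onto the space of convergent sequences, which is not a Grothendieck space. It follows that $C$ is not a Grothendieck space. By Theorem \ref{t algebras}, it is not a SAW$^*$-algebra.
\end{proof}

A weakly order Rickart JB$^*$-triple is generated by its tripotents \cite[Theorem 4.5]{GLPT}. We close by showing that its tripotents also detect weak convergence, with no boundedness assumption.

\begin{theorem}\label{t VHS}
Let $E$ be a weakly order Rickart JB$^*$-triple, and let $(\varphi_n)$ be a sequence in $E^*$ such that $(\varphi_n(e))$ converges for every tripotent $e\in E$. Then $(\varphi_n)$ is weakly convergent.
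\end{theorem}

\begin{proof}
Let $a\in E$. By \cite[Proposition 4.4 and the proof of Proposition 5.3]{GLPT}, $a$ belongs to a JB$^*$-subtriple $C$ of $E$ which is a commutative Rickart C$^*$-algebra. The projections of $C$ are tripotents of $E$. They form a $\sigma$-complete Boolean algebra and span a dense subspace of $C$.

Nikod\'ym's theorem states that a pointwise bounded family of bounded finitely additive measures on a $\sigma$-complete Boolean algebra is uniformly bounded (see \cite{Ando,Seever}). Hence the restrictions of the $\varphi_n$ to $C$ are bounded in norm, and so $(\varphi_n(a))$ converges. Since $a$ is arbitrary, the Banach--Steinhaus theorem shows that $(\varphi_n)$ is weak$^*$ convergent in $E^*$. By Theorem \ref{t triples}, it converges weakly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} T. And\^o, Convergent sequences of finitely additive measures, \emph{Pacific J. Math.} \textbf{11} (1961), 395--404.

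\bibitem{BF87} T. Barton, Y. Friedman, Grothendieck's inequality for JB$^*$-triples and applications, \emph{J. London Math. Soc. (2)} \textbf{36} (1987), 513--523.

\bibitem{BF90} T. Barton, Y. Friedman, Bounded derivations of JB$^*$-triples, \emph{Quart. J. Math. Oxford} \textbf{41} (1990), 255--268.

\bibitem{Ben} H. Bendov\'a, Quantitative Grothendieck property, \emph{J. Math. Anal. Appl.} \textbf{412} (2014), 1097--1104.

\bibitem{BFMP} L.J. Bunce, F.J. Fern\'andez-Polo, J. Mart\'inez Moreno, A.M. Peralta, A Sait\^o--Tomita--Lusin theorem for JB$^*$-triples and applications, \emph{Q. J. Math.} \textbf{57} (2006), 37--48.

\bibitem{BFGP} M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es, A.M. Peralta, Orthogonality preservers revisited, \emph{Asian-Eur. J. Math.} \textbf{2} (2009), 387--405.

\bibitem{CR} M. Cabrera Garc\'ia, A. Rodr\'iguez Palacios, \emph{Non-associative normed algebras}, Vols. 1 and 2, Cambridge University Press, 2014 and 2018.

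\bibitem{CM} C.-H. Chu, P. Mellon, JB$^*$-triples have Pe{\l}czy\'nski's property V, \emph{Manuscripta Math.} \textbf{93} (1997), 337--347.

\bibitem{FP} F.J. Fern\'andez-Polo, A.M. Peralta, Weak compactness in the dual space of a JB$^*$-triple is commutatively determined, \emph{Math. Scand.} \textbf{105} (2009), 307--319.

\bibitem{FR} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

\bibitem{GLPT} J.J. Garc\'es, L. Li, A.M. Peralta, H.M. Tahlawi, A projection--less approach to Rickart Jordan structures, arXiv:2202.08140.

\bibitem{Gha} S. Ghasemi, SAW$^*$-algebras are essentially non-factorizable, \emph{Glasg. Math. J.} \textbf{57} (2015), 1--5.

\bibitem{GK} M. Gonz\'alez, T. Kania, Grothendieck spaces: the landscape and perspectives, \emph{Jpn. J. Math.} \textbf{16} (2021), 247--313; arXiv:2102.03838.

\bibitem{Gro} A. Grothendieck, Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$, \emph{Canad. J. Math.} \textbf{5} (1953), 129--173.

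\bibitem{HKPP} J. Hamhalter, O.F.K. Kalenda, A.M. Peralta, H. Pfitzner, Grothendieck's inequalities for JB$^*$-triples: proof of the Barton--Friedman conjecture, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 1327--1350.

\bibitem{HOS} H. Hanche-Olsen, E. St{\o}rmer, \emph{Jordan operator algebras}, Pitman, 1984.

\bibitem{Kania} T. Kania, On C$^*$-algebras which cannot be decomposed into tensor products with both factors infinite-dimensional, \emph{Q. J. Math.} \textbf{66} (2015), 1063--1068; arXiv:1412.3621.

\bibitem{Kru} H. Kruli\v{s}ov\'a, C$^*$-algebras have a quantitative version of Pe{\l}czy\'nski's property (V), \emph{Czechoslovak Math. J.} \textbf{67} (2017), 937--951.

\bibitem{Lec} J. Lechner, $1$-Grothendieck $C(K)$ spaces, \emph{J. Math. Anal. Appl.} \textbf{446} (2017), 1362--1371.

\bibitem{Ped} G.K. Pedersen, SAW$^*$-algebras and corona C$^*$-algebras, contributions to non-commutative topology, \emph{J. Operator Theory} \textbf{15} (1986), 15--32.

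\bibitem{PP} A.M. Peralta, H. Pfitzner, The Kadec--Pe{\l}czy\'nski--Rosenthal subsequence splitting lemma for JBW$^*$-triple preduals, \emph{Studia Math.} \textbf{227} (2015), 77--95.

\bibitem{PR} A.M. Peralta, A. Rodr\'iguez Palacios, Grothendieck's inequalities for real and complex JBW$^*$-triples, \emph{Proc. London Math. Soc. (3)} \textbf{83} (2001), 605--625.

\bibitem{Pf} H. Pfitzner, Weak compactness in the dual of a C$^*$-algebra is determined commutatively, \emph{Math. Ann.} \textbf{298} (1994), 349--371.

\bibitem{SW} K. Sait\^o, J.D.M. Wright, C$^*$-algebras which are Grothendieck spaces, \emph{Rend. Circ. Mat. Palermo} \textbf{52} (2003), 141--144.

\bibitem{Seever} G.L. Seever, Measures on $F$-spaces, \emph{Trans. Amer. Math. Soc.} \textbf{133} (1968), 267--280.

\bibitem{Wright} J.D.M. Wright, Jordan C$^*$-algebras, \emph{Michigan Math. J.} \textbf{24} (1977), 291--302.

\bibitem{WY} J.D.M. Wright, M.A. Youngson, A Russo Dye theorem for Jordan C$^*$-algebras, in \emph{Functional analysis: surveys and recent results}, North-Holland, 1977, 279--282.

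\end{thebibliography}

\end{document}
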